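\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\begin{document}

\title{Ground state of the Euclidean Schr\"odinger equation in a weak
aperiodic potential}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the lattice Schr\"odinger equation in imaginary time with a point
potential whose strength is a stationary ergodic sequence. No periodicity,
independence or mixing is assumed. For zero mean and small amplitude $\la$ we
find the exact leading form of the binding energy and of the normalized ground
state in one dimension, under a moment condition whose exponent is optimal. The
energy is of order $\la^4$, with a coefficient fixed by the power spectrum, and
the oscillation of the wave function at the origin vanishes as the square root
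of the energy. In two dimensions we obtain the exponentially small binding
energy for a large class of deterministic potentials.
\end{abstract}

\vspace{.5cm}
\noindent PACS numbers: 03.65.Ge; 68.35.Rh
\vspace{.5cm}

In imaginary time a point potential can bind a particle even if its time
average is zero. Equivalently, a directed polymer can be pinned by a line of
charges which is neutral on the whole. For a potential alternating between two
values the phase diagram was found in \cite{nz}, and in one dimension the
neutral potential gives a transition of fourth order. Galluccio and Zhang
\cite{gz} computed the corresponding ground state, normalized it in one
dimension, and studied the gap between its two values at the origin.

Later work has treated several classes of potentials separately \cite{book}. An
arbitrary period leads to a finite Perron--Frobenius problem \cite{per}. For
independent charges with exponential moments the weak coupling free energy
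follows by comparison with the annealed model \cite{iid}, and the small shift
of the critical point is known \cite{bl}. For Gaussian charges with summable
covariance, the constant $\kappa$ defined below governs the annealed critical
point \cite{poisat}, and the localized phase is studied in \cite{glz}. The
quenched critical point at weak coupling was found in \cite{bp} when the mean
return time to the line is finite, which excludes dimensions one and two. For
general ergodic charges, long attractive stretches can make annealing useless
and can even remove the transition \cite{berger}.

Here we obtain the weak coupling solution for general ergodic potentials. In
one dimension a single set of formulas, eqs.~(\ref{law1}) and (\ref{wave}),
gives the energy, the wave function and the gap. It covers periodic,
quasiperiodic, independent and long-range correlated sequences, bounded or not.
The lower bound on the energy needs only a finite variance. The upper bound
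needs one moment condition, and an example shows that no lower moment would
suffice. For period two we find that the gap exponent of the neutral potential
is $1/2$, in place of the value $5/4$ given in \cite{gz}.

The argument runs as follows. The ground state obeys an exact sum rule, which
gives the lower bound. For the upper bound we split the potential, by
convexity, into an exactly solvable part and a remainder. The solvable part is
built from correctors, as in homogenization \cite{kv}. The remainder is
controlled by a time-dependent version of the usual estimate for weakly bound
states \cite{simon}. Once the two bounds agree, the sum rule leaves no room for
slow fluctuations, and this determines the wave function.

We begin with the evolution equation of \cite{gz} on $\mathbb Z^d$,
\begin{equation}
\varphi_n=T_n\varphi_{n-1},\qquad
(T_n\varphi)(x)=e^{U_n\delta_{x,0}}(P\varphi)(x),\qquad P=1+D\Delta .
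\end{equation}
Here $\Delta$ is the lattice Laplacian, $D=t/(1+2dt)$, and $t>0$ is the
Boltzmann weight of a transverse step. Thus $P$ is the transition matrix of a
lazy random walk, with symbol
$\xi(k)=1-2D\sum_i(1-\cos k_i)\ge1-4dD>-1$. The sequence $U_n$ is stationary,
ergodic and integrable; a periodic sequence is included by giving it a uniform
random phase. We write $\E$ for the average over the potential, $\|\cdot\|_p$
for the associated $L^p$ norms, and $\|\cdot\|$ for the norm of
$\ell^2(\mathbb Z^d)$. Positive constants $c,C$ may change from line to line,
and $\asymp$ means equality up to such factors.

The partition functions
$Z_{m,n}=\langle\delta_0,T_n\cdots T_{m+1}\delta_0\rangle$, with $Z_{n,n}=1$,
are supermultiplicative. By Kingman's theorem the binding energy
\begin{equation}
F(U)=\lim_{n\to\infty}\frac1n\log Z_{0,n}
    =\lim_{n\to\infty}\frac1n\log Z_{-n,0}
\end{equation}
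exists almost surely and in $L^1$. The eigenvalue used in \cite{gz} is $e^F$.
The sum over paths shows that $F$ is convex and nondecreasing in $U$, with
$0\le F\le\E(U_0)_+$ and $|F(U)-F(U')|\le\|U_0-U_0'\|_1$.

Let $p_m=P^m(0,0)$, and let $K(m)>0$ be the probability of a first return at
time $m$. It is known \cite{ret} that $K(m)$ is of order $m^{-3/2}$,
$m^{-1}\log^{-2}(1+m)$ and $m^{-d/2}$ for $d=1$, $d=2$ and $d\ge3$
respectively. In particular $K(m')\le CK(m)$ for $m'\ge m$. Put
\begin{equation}
\hat K(s)=\sum_{m\ge1}K(m)e^{-sm},\qquad G(s)=\frac1{1-\hat K(s)},\qquad
H(s)=-\log\hat K(s).
\end{equation}
Then $H(F)$ is the constant potential with binding energy $F$, and
$G(s)=\int dk\,(1-e^{-s}\xi)^{-1}$, where $dk$ is the normalized measure on the
Brillouin zone. For $d\le2$ we have $\hat K(0)=1$ and, as $s\to0$ with
${\rm Re}\,s\ge0$,
\begin{equation}\label{G}
\frac1{H(s)}\sim G(s)\sim\frac1{\sqrt{4Ds}}\quad(d=1),\qquad
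\frac1{H(s)}\sim G(s)\sim\frac{\log(1/s)}{4\pi D}\quad(d=2).
\end{equation}
For $d\ge3$ the walk is transient and a uniformly small potential does not
bind.

Our aim is to solve the problem for $d\le2$ and
\[
U_n=\la V_n+\eta\la^2,\qquad \la\downarrow0,
\]
where $\eta$ is a fixed real number, $\E V_0=0$ and $0<\E V_0^2<\infty$. The
neutral potential has $\eta=0$. The power spectrum $\sigma$ is the measure on
$(-\pi,\pi]$ defined by $\E V_0V_m=\int e^{i\omega m}\sigma(d\omega)$. By
ergodicity it has no atom at $0$. Set
\begin{equation}\label{kappa}
\kappa=\int\Big({\rm Re}\,G(i\omega)-\frac12\Big)\sigma(d\omega),\qquad
\Gamma_n=\sum_{L\ge1}\frac{S_L(n)^2}{L^{2+d/2}},
\end{equation}
where $S_L(n)=V_n+\dots+V_{n-L+1}$. We omit $n$ when it is $0$, and write
$\kappa(\cdot)$, $\Gamma(\cdot)$ for other centered sequences. The integrand of
$\kappa$ equals $(1-|\hat K|^2)/(2|1-\hat K|^2)$, which is positive and
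continuous for $\omega\ne0$. Hence $0<\kappa\le\infty$.

With no further hypothesis we shall prove that
\begin{equation}\label{lower}
\liminf_{\la\to0}\la^{-2}H(F)\ge\eta+\kappa .
\end{equation}
{\it If $d=1$ and $\E\Gamma^2<\infty$, then $\kappa$ is finite and}
\begin{equation}\label{law1}
\lim_{\la\to0}\frac F{\la^4}=\frac{(\eta+\kappa)_+^2}{4D}.
\end{equation}
{\it If moreover $\eta+\kappa>0$, the normalized ground state $\Psi_n$
satisfies, in probability,}
\begin{equation}\label{wave}
\big\|\Psi_n-\sqrt\mu\,e^{-\mu|x|}\big\|\to0,\qquad
\frac{\Psi_n(0)-\Psi_{n-1}(0)}{\la\sqrt\mu}\to g_n=\sum_{j\ge0}a_jV_{n-j}.
\end{equation}
Here $a_j=p_j-p_{j-1}$ with $p_{-1}=0$, and the mass gap $\mu>0$ is given by
$2D(\cosh\mu-1)=e^F-1$, so that $\mu\sim(\eta+\kappa)\la^2/(2D)$.
{\it For $d=2$, suppose that $V_n$ is a continuous function sampled along the
orbits of a uniquely ergodic homeomorphism of a compact metric space, and that
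$\sum_LL^{-3}\|S_L\|_\infty^2<\infty$. Then $\kappa$ is finite and}
\begin{equation}\label{law2}
\lim_{\la\to0}\la^2\log F=-\frac{4\pi D}{(\eta+\kappa)_+}\in[-\infty,0).
\end{equation}

The finiteness of $\kappa$ is easily seen. The mean $\E\Gamma$ is the integral
against $\sigma$ of $\sum_LL^{-2-d/2}\sin^2(L\omega/2)/\sin^2(\omega/2)$, and
this sum is of the order of $\sum_{L\le\pi/|\omega|}L^{-d/2}$. Comparison with
(\ref{G}) gives
\begin{equation}\label{compare}
\kappa\asymp\E\Gamma .
\end{equation}

As a preliminary we construct the ground state, for any $d$ and any $U$ with
$F>0$. (For strong potentials with independent signs, see \cite{bk}.) Its
values $z_n$ at the origin must solve the renewal equation
\begin{equation}\label{ren}
z_n=e^{U_n}\sum_{m\ge1}K(m)z_{n-m},\qquad n\in\mathbb Z .
\end{equation}
For a nonnegative solution and $m<n$, iteration gives
$z_n=\sum_{i\le m<j\le n}z_iK(j-i)e^{U_j}Z_{j,n}$. The terms with $i=m$ add up
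to $z_mZ_{m,n}$, so $z_n\ge z_mZ_{m,n}$. It follows that
$\sum_{i\le m}z_i\le Y_mz_m$, where $Y_m=\sum_{i\le m}1/Z_{i,m}$ is finite
because $F>0$. Since $K(j-i)\le CK(j-m)$, we get
\begin{equation}\label{harnack}
z_mZ_{m,n}\le z_n\le CY_m\,z_mZ_{m,n}.
\end{equation}
So a nonzero solution is positive. The sequence $Y_m$ is stationary, and hence
bounded along some sequence $m\to-\infty$. Any two positive solutions therefore
satisfy $\sup z'/z\le C\inf z'/z$. Applied to the nonnegative solution
$z'-(\inf z'/z)z$, this shows that they are proportional.

For existence consider $Z_{-N,n}/Z_{-N,0}$, taken to be zero for $n<-N$. It
solves (\ref{ren}) for $n>-N$, and for $n\le0$ it is at most the summable
sequence $1/Z_{n,0}$. By a diagonal argument, dominated convergence and
uniqueness, it converges as $N\to\infty$ to the solution with $z_0=1$. Let
$f_m(x)$ be the probability that the walk started at $x\ne0$ first reaches $0$
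at time $m$. We decompose paths at their last visit to $0$ and use the same
domination. This shows that $T_n\cdots T_{-N+1}\delta_0/Z_{-N,0}$ converges in
$\ell^2$ to
\begin{equation}\label{phi}
\varphi_n(0)=z_n,\qquad \varphi_n(x)=\sum_{m\ge1}f_m(x)z_{n-m}\quad(x\ne0).
\end{equation}
The ground state is $\Psi_n=\varphi_n/\|\varphi_n\|$. By uniqueness, $\Psi_n$
and $z_n/z_{n-1}$ are stationary.

Cutting an excursion at time $i$ gives $\sum_{x\ne0}f_i(x)f_j(x)=K(i+j)$. Hence
$\|\varphi_n\|^2=z_n^2+\sum_{i,j\ge1}K(i+j)z_{n-i}z_{n-j}$. For period two we
may rescale to $z_n=e^{Fn}(1+\beta(-1)^n)$. Summing the series and using
(\ref{ren}) we find
\[
e^{-2Fn}\|\varphi_n\|^2=(1-e^{-U_n})(1+\beta(-1)^n)^2
-\hat K'(F)-\beta^2\hat K'(F+i\pi).
\]
This gives in every dimension the normalization obtained in \cite{gz} for
$d=1$.

We now derive the sum rule. From here on $d\le2$. Put $w_n=\log z_n-Fn$ and
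$\rho_n=w_n-w_{n-1}$. By (\ref{ren}),
$K(1)e^{U_n}\le z_n/z_{n-1}\le e^{U_n}(1+Ce^{-U_{n-1}})$, so $\rho_n$ is
integrable. By (\ref{harnack}), $w_n/n\to0$, so $\E\rho_n=0$. Write $H=H(F)$
and introduce the probability distribution $K_F(m)=K(m)e^{H-Fm}$. With
$\Phi(x)=e^x-1-x\ge0$, let
\[
\bar w_n=\sum_mK_F(m)w_{n-m},\qquad
R_n=\sum_mK_F(m)\Phi(w_{n-m}-\bar w_n).
\]
The logarithm of (\ref{ren}) reads
\begin{equation}\label{logeq}
w_n-\bar w_n=U_n-H+\log(1+R_n).
\end{equation}
The left side is $\sum_{j\ge0}\rho_{n-j}\sum_{m>j}K_F(m)$, which is integrable
and centered. At any coupling with $F>0$ we therefore have
\begin{equation}\label{sum}
H(F)=\E U_0+\E\log(1+R_0).
\end{equation}
For $U=\la V+h$ the right side of (\ref{logeq}) is $\la V_n+r_n$, where
$r_n=\log(1+R_n)-(H-h)$. By (\ref{sum}), $\|r_n\|_1\le2(H-h)$.

To solve (\ref{logeq}) for $\rho$, let $u_j$ be the probability that a renewal
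process with step law $K_F$ visits $j$, and put $a^F_j=u_j-u_{j-1}$ with
$u_{-1}=0$. We have $u_j=\langle\delta_0,B^j\delta_0\rangle$ for the
self-adjoint operator $B=e^{-F}e^{H\delta_0/2}Pe^{H\delta_0/2}$. For small $F$
we have $B\ge-\gamma$ with a fixed $\gamma\in(0,1)$. Since $u_j\le1$, the $u_j$
are the moments of a probability measure on $[-\gamma,1]$. Treating its
positive and negative half-lines separately, we obtain
\[
\sum_{j>J}|a^F_j|\le u_J+C\gamma^J .
\]
This also holds for $F=0$, where $u_j=p_j$. As $F\to0$ each $u_j$ tends to
$p_j$, and $p_J\to0$ as $J\to\infty$. Hence $a$ is summable and $a^F\to a$ in
$\ell^1$. Generating functions show that $a^F$ is the convolution inverse of
$j\mapsto\sum_{m>j}K_F(m)$. Thus $\rho=a^F*(\la V+r)$.

Take now any sequence $\la\to0$ along which $0<F\to0$ and $H-h=O(\la^2)$. Then
$\rho_n/\la\to g_n$ in $L^1$. The variables
$X_m=w_{-m}-\bar w_0=\la V_0+r_0-\sum_{j=0}^{m-1}\rho_{-j}$ satisfy
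$X_m/\la\to y_m$ in $L^1$, where we define
\begin{equation}\label{q}
y_m=V_0-\sum_{j=0}^{m-1}g_{-j},\qquad q_0=\frac12\sum_mK(m)y_m^2 .
\end{equation}
We denote the time shifts of $q_0$ by $q_n$. The linear filter taking $V$ to
$y_m$ has symbol
$1-(1-e^{-i\omega m})G(i\omega)=G(i\omega)(e^{-i\omega m}-\hat K(i\omega))$.
Since $\sum_mK(m)|e^{-i\omega m}-\hat K|^2=1-|\hat K|^2$, we get
$\E q_0=\kappa$. Along a subsequence on which all $X_m/\la$ converge almost
surely, Fatou's lemma gives
\begin{equation}\label{fatou}
\liminf\la^{-2}\log(1+R_0)\ge q_0 .
\end{equation}
A second use of Fatou's lemma, in (\ref{sum}), yields
$\liminf\la^{-2}(H-h)\ge\kappa$.

Fix $\theta>0$. By continuity of $F$ we can choose $h(\la)$ so that
$H=\theta\la^2$. Then $\liminf(\theta-h(\la)/\la^2)\ge\kappa$, since the
previous paragraph applies to every subsequence on which this nonnegative
quantity is bounded. If $\theta<\eta+\kappa$, it follows that
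$h(\la)<\eta\la^2$ for small $\la$. Monotonicity of $F$ proves (\ref{lower}).

For the opposite inequality we first need an estimate of the right order,
without the right constant. For $\psi\in\ell^2$ let $v_\psi(x)$ be the variance
of $\psi$ under $P(x,\cdot)$, and put
$\cE(\psi)=\sum_xv_\psi(x)=\|\psi\|^2-\|P\psi\|^2$. The Cauchy--Schwarz
inequality in Fourier space gives
$\psi(x)^2\le(\cE(\psi)+s\|\psi\|^2)\int dk\,(1-\xi^2+s)^{-1}$. The integral is
at most $Cs^{-1/2}$ for $d=1$, and at most $C\log(1/s)$ for $d=2$ and
$s\le1/2$. Given $Q>0$, a suitable choice of $s$ leads to
\begin{equation}\label{sob}
Q\max_x\psi(x)^2\le\tfrac12\cE(\psi)+\vartheta(Q)\|\psi\|^2,
\end{equation}
where $\vartheta(Q)=CQ^2$ for $d=1$, and $\vartheta(Q)=e^{-c/Q}$ for $d=2$ and
small $Q$. Now
$\|T_n\psi\|^2=\|\psi\|^2-\cE(\psi)+(e^{2U_n}-1)(P\psi)(0)^2$, so a first
consequence is
\begin{equation}\label{static}
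F(U)\le C\,\E U_0^2\qquad(d=1,\ 0\le U\le1).
\end{equation}

For a centered $U$ we gain by a change of gauge. Let $\chi_0=0$ and
$\chi_n=P\chi_{n-1}+U_n\delta_0$. The operator
$M_n=e^{-\chi_n}T_ne^{\chi_{n-1}}$ has kernel
\[
M_n(x,y)=P(x,y)\exp\big[\chi_{n-1}(y)-P\chi_{n-1}(x)\big].
\]
Since $\E\chi_n(0)=0$, we have $\E\log Z_{0,n}\le\sum_{j=1}^n\E\log\|M_j\|$.
Under $P(x,\cdot)$ the exponent has mean zero and variance
$v(x)=v_{\chi_{n-1}}(x)$, and its modulus is at most $C\sqrt{v(x)}$. Put
$Q=\sum_xv(x)=\cE(\chi_{n-1})$. In all cases $\log\|M_n\|\le C\sqrt Q$. If $Q$
is small, we expand the exponential and find, at each site,
\[
|M_n\psi-P\psi|\le C\sqrt{v\,v_\psi}+Cv|P\psi|,\qquad
(M_n\psi)^2\le(P\psi)^2+\tfrac12v_\psi+Cv(P\psi)^2 .
\]
Summing over $x$ and using (\ref{sob}) gives $\|M_n\|^2\le1+\vartheta(CQ)$. For
$d=1$ the two cases together give $\log\|M_n\|\le CQ^2$ for every $Q$.

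It remains to bound $Q$. Let $S_L(n)$ and $\Gamma_n$ refer for the moment to
$U$. Summation by parts gives
\[
\hat\chi_n(k)=\sum_{m=0}^{n-1}U_{n-m}\xi^m
=(1-\xi)\sum_{L=1}^nS_L(n)\xi^{L-1}+S_n(n)\xi^n .
\]
We have $1-\xi\asymp1-|\xi|\asymp|k|^2$. By Cauchy--Schwarz the square of the
first term on the right is at most $C|k|^2\sum_LS_L(n)^2|\xi|^{L-1}$. Moreover
$\int dk\,|k|^{2j}|\xi|^{L-1}\le CL^{-j-d/2}$ for $j=1,2$. Hence
\[
\cE(\chi_n)=\int dk\,(1-\xi^2)\hat\chi_n^2
\le C\Gamma_n+Cn^{-1-d/2}S_n(n)^2\le C(\Gamma_n+\Gamma_0).
\]
The last step follows on squaring $S_n(n)=S_{n+L}(n)-S_L(0)$ and averaging over
$1\le L\le n$. We have proved that, for centered $U$,
\begin{equation}\label{crude}
F(U)\le C\,\E\Gamma(U)^2\quad(d=1),\qquad
F(U)\le e^{-c/\|\Gamma(U)\|_\infty}\quad(d=2),
\end{equation}
the second bound holding when $\|\Gamma(U)\|_\infty$ is small.

The right constant comes from exactly solvable potentials. Suppose first that
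$V'_n=W_n-W_{n-1}$ with $W$ bounded and stationary. The corrector $\zeta=a*W$
is bounded and solves $\zeta-K*\zeta=V'$. For this potential (\ref{q}) becomes
\[
q_n=\frac12\sum_mK(m)\big(\zeta_{n-m}-(K*\zeta)_n\big)^2,
\]
which is bounded and has mean $\kappa'=\kappa(V')$. Let $A_N$ denote the
average over the last $N$ times. Then $q-A_Nq$ is again the increment of a
bounded stationary sequence, so it has a bounded corrector $\zeta'$. Given
$\theta>0$, define $s$ by $H(s)=\theta\la^2$ and put
\[
\tilde z_n=\exp(sn+\la\zeta_n+\la^2\zeta'_n),\qquad
\tilde U_n=-\log\sum_mK(m)\,\tilde z_{n-m}/\tilde z_n .
\]
By construction $\tilde z$ solves (\ref{ren}) for $\tilde U$. The first
inequality in (\ref{harnack}), which holds for any potential, gives
$F(\tilde U)\le s$. The law $K_s(m)=K(m)e^{H(s)-sm}$ satisfies
$\sum_m|K_s(m)-K(m)|\le2H(s)=O(\la^2)$. Taylor's formula then gives, uniformly,
\begin{align*}
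\tilde U_n&=\theta\la^2+\la V'_n+\la^2(q_n-A_Nq_n)-\la^2q_n+O(\la^3)\\
&=\la V'_n+\la^2(\theta-A_Nq_n)+O(\la^3).
\end{align*}
Fix $0<\eps<1/4$ and set
\[
\eta'=(1-2\eps)\eta,\qquad\theta=(\eta'+\kappa')_++2\eps,\qquad
b=(A_Nq-\kappa'-\eps)_+ .
\]
For small $\la$ we have $\tilde U\ge\la V'+\la^2(\eta'-b)$, and so
\begin{equation}\label{nice}
F\big(\la V'+\la^2(\eta'-b)\big)\le H^{-1}(\theta\la^2).
\end{equation}

A general $V$ can be approximated by such a $V'$. Indeed $V-A_{N_0}V$ is the
increment of a finite linear combination $W$ of shifts of $V$. For $d=1$ the
vector $(L^{-5/4}S_L)_{L\ge1}$ is a centered $\ell^2$-valued random variable in
$L^4$. The mean ergodic theorem in that space gives
$\E\Gamma(A_{N_0}V)^2\to0$ as $N_0\to\infty$. Also $W\in L^4$, because
$\Gamma\ge V_0^2$. The increment of any stationary $W''$ has
$\|\Gamma\|_2\le C\|W''_0\|_4^2$, so we may truncate $W$. Thus
$\E\Gamma(V-V')^2$ can be made arbitrarily small. For $d=2$ we take
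$V'=V-A_{N_0}V$. Here $W$ is continuous, and $\|\Gamma(A_{N_0}V)\|_\infty\to0$
by unique ergodicity and dominated convergence in $L$. In both cases
$\kappa'\to\kappa$, by (\ref{compare}) and because $\sqrt\kappa$ is a seminorm.

With $\la'=\la/(1-2\eps)$, convexity gives
\begin{align*}
F(\la V+\eta\la^2)\le{}&(1-2\eps)F\big(\la'V'+\la'^2(\eta'-b)\big)\\
&+\eps F\Big(\frac{\la(V-V')}\eps\Big)
+\eps F\Big(\frac{\la^2b}{\eps(1-2\eps)}\Big).
\end{align*}
For $d=1$ we apply (\ref{nice}), (\ref{crude}) and (\ref{static}) to the three
terms, and obtain
\[
\limsup_{\la\to0}\frac F{\la^4}\le\frac{\theta^2}{4D(1-2\eps)^3}
+\frac C{\eps^3}\E\Gamma(V-V')^2+\frac C\eps\,\E b_0^2 .
\]
The last term vanishes as $N\to\infty$, by the ergodic theorem. For $d=2$ the
function $q_0$ is continuous, so $b=0$ for large $N$, and
\[
\limsup_{\la\to0}\la^2\log F\le
\max\Big\{-\frac{4\pi D(1-2\eps)^2}\theta,\
-\frac{c\,\eps^2}{\|\Gamma(V-V')\|_\infty}\Big\}.
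\]
Now let $V'\to V$ and then $\eps\to0$. Together with (\ref{lower}) and
(\ref{G}), this proves (\ref{law1}) and (\ref{law2}).

We turn to the wave function. Let $d=1$, $\E\Gamma^2<\infty$ and
$\eta+\kappa>0$, and let $\tau=\lceil1/F\rceil\asymp\la^{-4}$ be the
correlation time. By (\ref{law1}) and (\ref{sum}), the variable
$\Lambda=\la^{-2}\log(1+R_0)$ has $\E\Lambda\to\kappa=\E q_0$. By
(\ref{fatou}) and dominated convergence, $\E(q_0-\Lambda)_+\to0$. Hence
$\Lambda\to q_0$ in $L^1$, and $R_0/\la^2\to q_0$ in probability.

The nonnegative terms $\la^{-2}K_F(m)\Phi(X_m)$ thus converge one by one, and
their sum converges to the sum of the limits. By Scheff\'e's lemma they
converge in $\ell^1$, in probability. If we multiply them by $(m/\tau)^{3/4}$
and sum over $m\le M\tau$, with $M$ a fixed integer, the result therefore tends
to zero. In this range $\la^{-2}K_F(m)\ge c_M\tau^{1/2}m^{-3/2}$. Furthermore
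$|e^x-1|\le\eps+C_\eps\Phi(x)$ for every $\eps>0$, and
$w_{-m}-w_0=X_m-\la V_0-r_0$. We conclude that
\begin{equation}\label{head}
\tau^{-1/4}\sum_{m\le M\tau}m^{-3/4}\big|e^{w_{-m}-w_0}-1\big|\to0
\quad\hbox{in probability.}
\end{equation}

To control the more distant past, consider the block averages
\[
B_j=\tau^{-1}\sum_{j\tau<m\le(j+1)\tau}e^{w_{-m}-w_0},\qquad j\ge0 .
\]
By (\ref{head}), $B_0$ and $B_1$ tend to $1$ in probability. We have
$e^x\le2+2\Phi(x)$, and $K_F(m)\ge c\la^2/\tau$ for $m\le2\tau$. Also
$\log(1+R_0/\la^2)\le\Lambda$ for $\la\le1$. For $j=0,1$ these facts give
\[
(\log B_j)_+\le C+\Lambda+|\la V_0+r_0|,
\]
and the right side is uniformly integrable. Jensen's inequality gives
$\E\log B_j\ge0$. Hence $\E|\log B_j|\to0$ for $j=0,1$. The sequence
$\log(B_{j+1}/B_j)$ is stationary in $j$, so by the maximal ergodic inequality
\[
{\rm Prob}\Big(\sup_{j\ge1}j^{-1}|\log(B_j/B_0)|>\tfrac12\Big)
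\le2\,\E|\log(B_1/B_0)|\to0 .
\]
With probability tending to one, then, $B_j\le2e^{j/2}$ for all $j$.

We insert this in (\ref{phi}). The first passage law satisfies
$\sum_mf_m(x)e^{-Fm}=e^{-\mu|x|}$ and $\|f_m\|=K(2m)^{1/2}\le Cm^{-3/4}$. Since
$\mu\asymp\tau^{-1/2}$,
\[
\sqrt\mu\,\big\|\varphi_0/z_0-e^{-\mu|x|}\big\|
\le C\tau^{-1/4}\sum_{m\ge1}m^{-3/4}e^{-Fm}\big|e^{w_{-m}-w_0}-1\big| .
\]
The terms with $m\le M\tau$ are negligible by (\ref{head}). With probability
tending to one, the others add up to at most
$C\sum_{j\ge M}e^{-j}(B_j+1)\le Ce^{-M/2}$. So the left side tends to zero in
probability. As $\|e^{-\mu|x|}\|^2=\coth\mu\sim1/\mu$, we obtain the first
statement in (\ref{wave}), and also $\Psi_n(0)/\sqrt\mu\to1$.

For the gap, put $\cN_n=\|\varphi_n\|/\|\varphi_{n-1}\|$, so that
\[
\log\Psi_n(0)-\log\Psi_{n-1}(0)=F+\rho_n-\log\cN_n .
\]
Since $K(1)e^{-|U_n|}\le\cN_n\le e^{|U_n|}$, the left side is an integrable
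increment of a stationary sequence. It is thus centered, and
$\E\log\cN_n=F\ge0$. On the other hand
$\cN_n^2\le1+(e^{2|U_n|}-1)\max_x\Psi_{n-1}(x)^2$, and the maximum tends to
zero in probability. Dominated convergence gives $\E(\log\cN_n)_+=o(\la)$, and
hence $\E|\log\cN_n|=o(\la)$. As $\rho_n/\la\to g_n$, the second statement in
(\ref{wave}) follows.

The symbol $(1-e^{-i\omega})G(i\omega)$ of $a$ does not vanish for
$\omega\ne0$, so $g$ is not identically zero. The gap is therefore of order
$\la^2\asymp F^{1/2}$ for all these potentials. For the neutral alternating
potential $V_n=(-1)^n$ one has $G(i\pi)=\frac12\sqrt{1+2t}$ and
$g_n=(-1)^n\sqrt{1+2t}$. With $\Psi_\pm$ the ground state at even and odd
times, our formulas become
\begin{align}
F&\sim\frac{(1+2t)(\sqrt{1+2t}-1)^2}{16t}\,\la^4,\nonumber\\
\Psi_+(0)-\Psi_-(0)&\sim(1+2t)\Big(\frac{\sqrt{1+2t}-1}{4t}\Big)^{1/2}\la^2 .
\end{align}
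The exponent $5/4$ of \cite{gz} was obtained by letting the amplitude vanish
linearly with $e^F-1$. On the neutral line the two are tied by
$\la\asymp F^{1/4}$, and the exponent is $1/2$.

The alternating potential also has an extremal property. The integrand of
$\kappa$ equals $\frac12\int dk\,(1-\xi^2)|1-\xi e^{-i\omega}|^{-2}$. If
$t\le1/(2d)$, then $\xi\ge0$ and this decreases strictly with $|\omega|$. By
(\ref{lower}), no neutral ergodic potential of the same variance then binds
more weakly, to leading order.

Let us see how wide the condition $\E\Gamma^2<\infty$ is in one dimension. By
Minkowski's inequality $\|\Gamma\|_2\le\sum_LL^{-5/2}\|S_L\|_4^2$, so it holds
if $\|S_L\|_4=O(L^\nu)$ with $\nu<3/4$. This includes periodic sequences,
finite sums of harmonics with arbitrary nonzero frequencies, and the centered
Fibonacci and Thue--Morse sequences, all of which satisfy the hypothesis of
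(\ref{law2}) as well. It includes independent charges with a finite fourth
moment. For Gaussian $V$ the same inequality gives
$\E\Gamma^2\le3(\E\Gamma)^2$. In view of (\ref{lower}) and (\ref{compare}),
eq.~(\ref{law1}) thus holds for {\it every} ergodic Gaussian potential, both
sides being infinite when $\kappa=\infty$. For bounded $V$ we use
$|S_L|\le L\|V_0\|_\infty$ for the smaller index in the double sum $\Gamma^2$,
and get
\begin{equation}\label{bounded}
\E\Gamma^2\le4\|V_0\|_\infty^2\sum_LL^{-2}\,\E S_L^2 ,
\end{equation}
which involves only the covariance.

We finally show that the condition cannot be lowered: {\it for $d=1$ there is a
centered ergodic sequence $V_n=\pm1$ with $\E S_L^2\le CL$ and
$\E\Gamma^p<\infty$ for all $p<2$, for which $\limsup F(\la V)/\la^4=\infty$.}
Its $\kappa$ is finite, and the series in (\ref{bounded}) diverges at most
logarithmically. The construction uses the rare stretch strategy of \cite{bg}.

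For $j\ge1$ let $V^{(j)}$ be the square wave whose period consists of $2^j$
entries $+1$ followed by $2^j$ entries $-1$. Its spectrum has mass at least $c$
at $\omega=\pi2^{-j}$, so $\kappa(V^{(j)})\ge c2^{j/2}$. Let
$J_k=\{j:2^k\le j<2^{k+1}\}$ for $k\ge0$. By (\ref{law1}) we can choose
$\la_k\downarrow0$ with $F(\la_kV^{(j)})\ge2c2^j\la_k^4$ for $j\in J_k$. Next
choose a common multiple $N_k$ of the periods of these waves. We take it so
large that $N_k^{-1}\log N_k\le\la_k^4$, and that the block formed by the first
$N_k$ entries of each wave has $\log Z\ge c2^j\la_k^4N_k$ at coupling $\la_k$.

Concatenate independent blocks, taking type $j\in J_k$ with probability
proportional to $2^{-j}/N_k$. The mean block length is finite, so there is a
stationary ergodic version $V$, in which type $j$ fills a fraction $2^{-j}$ of
the time. We have $V_n=W_n-W_{n-1}$ with $0\le W_n\le2^j$ in a block of type
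$j$. Hence $\E S_L^2\le4\sum_j2^{-j}\min(L,2^j)^2\le CL$. For large $x$ the
terms of $\Gamma$ with $L\le x^2/16$ contribute at most $x/2$, and the rest
have total mean at most $C/x$. So ${\rm Prob}(\Gamma>x)\le C/x^2$, and all
moments of order $p<2$ are finite.

At coupling $\la_k$, pin the path at both ends of every block with type in
$J_k$. Cross each intervening stretch, of length $m$ say, in a single
excursion. This lowers $\log Z$ by at most $C\log(2+m)$. There are at most
$1/N_k$ such stretches per unit time, so by concavity of the logarithm their
cost per unit time is at most $CN_k^{-1}\log N_k$. Therefore
\[
F(\la_kV)\ge\sum_{j\in J_k}2^{-j}\,c2^j\la_k^4-C\la_k^4=(c2^k-C)\la_k^4 ,
\]
which proves the claim.

To conclude, the fourth order law and the exponential ground state of the
alternating model hold at weak coupling for every ergodic potential with
$\E\Gamma^2<\infty$. The energy and the envelope of the wave function depend on
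the potential only through $\kappa$, and the oscillation at the origin is an
explicit linear function of its past. Our results do not describe the immediate
vicinity of the critical point at fixed amplitude, where disorder is known to
matter \cite{bl}. We have also left aside the upper bound for general random
potentials in two dimensions, and the continuum equation.

\end{document}
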